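\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}^{\beta}}
\newcommand{\cF}{\mathcal{F}^{\beta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Strong Markov Property and Innovations of Random Bridges]{Strong Markov Property, Innovations and Predictability for Brownian Bridges on Random Intervals}
\author{Claude}
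\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedini, Buckdahn and Engelbert proved that a Brownian bridge whose length is a random default time is a Markov process and a semimartingale. We strengthen both theorems, for an arbitrary law of the default time. The bridge together with the default indicator is always strong Markov, and the martingale part of the bridge always generates its whole filtration. The bridge alone is strong Markov up to default if and only if the law is carried by a set of zero Riesz capacity of order $1/2$. The same condition is necessary and sufficient for the default time to be predictable. The default time is totally inaccessible if and only if its law charges no such set. Its compensator is computed in all cases.
\end{abstract}

\maketitle

\section{Introduction}
\noindent In the credit risk model of Bedini, Buckdahn and Engelbert \cite{BBE}, the market learns about a \textit{default time} $\tau$ by watching a Brownian bridge which is pinned to zero at $\tau$. With an arbitrary starting point $z\in\RR$, this \textit{information process} is
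\begin{equation}\label{eq:beta}
\beta_t:=z+W_t-\frac{t}{\tau\vee t}\,(z+W_{\tau\vee t}),\quad t\geq0,
\end{equation}
where $W$ is a standard Brownian motion and $\tau$ is an independent random variable with law $F$ on $(0,\infty)$. The original model is $z=0$. The two main theorems of \cite{BBE} concern the usual augmentation $\FF$ of the filtration of $\beta$. Theorem 6.1 there gives the Markov property at deterministic times. Theorem 7.1 there decomposes $\beta$ into a drift and an \textit{innovation process} $b$, which is a Brownian motion stopped at $\tau$.

It is natural to ask whether the Markov property persists at stopping times, whether $b$ contains all the information in $\beta$, and whether this information suffices to foresee the default. We answer these questions for every $F$. The answers involve the deterministic set
\begin{equation}\label{eq:N}
N:=\Big\{t>0:\ \int_{[t,\infty)}\frac{F(dr)}{\sqrt{r-t}}=\infty\Big\},
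\end{equation}
which contains the atoms of $F$.
\begin{enumerate}
\item[(a)] The pair $(\beta_t,\II_{\{\tau\leq t\}})$ is strong Markov. The process $\beta$ alone is Markov at all stopping times $T\leq\tau$ if and only if $F(N)=1$, and at all finite stopping times if and only if $\tau$ is constant (Theorem \ref{thm:markov}).
\item[(b)] The default time is predictable on $\{\tau\in N\}$ and totally inaccessible on $\{\tau\notin N\}$, with an explicit compensator. The event $\{\tau\in N\}$ is exactly the event that the drift of $\beta$ fails to be square integrable (Theorem \ref{thm:class}).
\item[(c)] The process $b$ generates $\FF$. Every square integrable martingale is a sum of integrals with respect to $b$ and to the compensated default indicator (Theorems \ref{thm:innov} and \ref{thm:repr}).
\end{enumerate}
Moreover, $F(N)=1$ if and only if $F$ is carried by a set of zero Riesz capacity of order $1/2$, and $F(N)=0$ if and only if $F$ charges no such set.

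Two lines of earlier work are close to ours. The first gives sufficient conditions for the type of $\tau$ when $z=0$. If $F$ has a continuous density, then $\tau$ is totally inaccessible and its compensator is a local time integral \cite{BBE2}; see \cite{L22} for a version with several pinning points. Bedini and Hinz \cite{BH} raised the classification problem for singular laws and brought Riesz capacity into it. They proved that $\tau$ is predictable if the closed support of $F$ avoids the origin and has zero capacity; see \cite{EL} for a Gaussian analogue. These conditions cover neither a discrete law with dense atoms nor the middle-thirds Cantor law, and we know of no earlier necessary and sufficient condition.

The second line concerns the Markov property. At deterministic times it has been extended to Gaussian and L\'evy bridges and to discrete random pinning points \cite{EL,EHL,L19}. Recently Louriki \cite{L26} studied a drifted Brownian motion stopped at a last passage time, which amounts to \eqref{eq:beta} with $z>0$ and a particular smooth density. He showed that this process is not strong Markov, that it becomes Feller when the default indicator is adjoined, and that its filtration is quasi-left-continuous. The idea of adjoining the indicator thus appears in \cite{L26}. We neither use nor claim a Feller property for general $F$. We have not found statement (c) in the literature.

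Our method is to view $\beta$ before default as an $h$-transform of space-time Brownian motion in the sense of Doob \cite{Doob}. The link between the decomposition of a supermartingale and the nature of the associated lifetime goes back to F\"ollmer \cite{Fo}. Exhausting a measure by Kato measures and attaching additive functionals to them is a standard device of potential theory (cf. \cite{FOT}); we prove the one-sided version that we need. For (c) we use the argument of Perkins and Le Gall that the maximum of two solutions of a one-dimensional equation is again a solution (see \cite[Ch. IX, \S3]{RY}).

Section 2 fixes notation and collects the tools. Section 3 proves the Bayes formula at stopping times, and Section 4 studies the density of $\beta$ with respect to Wiener measure. Statements (b), (a) and (c) are proved in Sections 5, 6 and 7, respectively. Section 8 gives examples. Two auxiliary lemmas are proved in the Appendix.

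\section{Preliminaries}
\noindent The process $\beta$ is defined on a complete probability space $(\Omega,\mathcal F,\PP)$ with null sets $\mathcal N_P$. We put $H_t:=\II_{\{\tau\leq t\}}$ and $t^*:=\sup\operatorname{supp}F\in(0,\infty]$, so that $\tau\leq t^*$ a.s. For a Borel set $E\subseteq(0,\infty)$, the time $\tau_E$ equals $\tau$ on $\{\tau\in E\}$ and $\infty$ elsewhere. We use the general theory of processes as presented in \cite{DM,RW}.

Let $g(t,x):=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$ and $g(t,x):=0$ for $t\leq0$. This function is smooth on $\RR^2\setminus\{(0,0)\}$. Let $X$ be the coordinate process on $C:=C(\RR_+,\RR)$ and let $\cC_t:=\sigma(X_s,\,s\leq t)$. By $\QQ$ we denote Wiener measure started at $z$, and by $\QQ^r_x$ the law of the Brownian bridge of length $r$ from $x$ to $0$, extended by zero. The same symbols denote expectations. Given $\tau=r$, the law of $\beta$ is $\QQ^r_z$. Martingale notions under $\QQ$ refer to the usual augmentation of $(\cC_t)$.

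A stopping time of $(\cC_{t+})$ will be called \textit{canonical}. Every $\FF$-stopping time $T$ is a.s. equal to $S(\beta)$ for a canonical $S$. Indeed, for rational $q>0$ choose $\Gamma_q\in\cC_q$ with $\{T<q\}=\{\beta\in\Gamma_q\}$ a.s., and put $S(w):=\inf\{q:\,w\in\Gamma_q\}$. Likewise, every stopping time of the $\QQ$-augmented filtration is $\QQ$-a.s. equal to a canonical one.

The process
\[
D^r_t:=g(r-t,X_t)/g(r,z)
\]
is a continuous $\QQ$-martingale on $[0,r)$ and vanishes afterwards, so it is a supermartingale. For $t<r$ it is the density of $\QQ^r_z$ on $\cC_t$. Together with the strong Markov property of the bridge (see \cite[Proposition 1]{FPY}) this gives, for canonical $S$ and measurable $k\geq0$,
\begin{equation}\label{eq:bridge}
\QQ^r_z\big[k(S,X_{S+\cdot});\,S<r\big]=\QQ\Big[D^r_S\,\big(\QQ^{r-s}_x[k(s,X)]\big)_{s=S,\,x=X_S};\,S<r\Big].
\end{equation}
For Borel sets $E\subseteq(0,\infty)$ we define
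\[
\nu(dr):=\frac{F(dr)}{g(r,z)},\qquad h_E(t,x):=\int_E g(r-t,x)\,\nu(dr),
\]
and we write $h:=h_{(0,\infty)}$ and $Y_t:=h(t,X_t)$. Thus $h_E(t,X_t)=\int_ED^r_t\,F(dr)$ and $h_E(0,z)=F(E)$. The function $h$ is strictly positive for $t<t^*$ and vanishes for $t\geq t^*$. If $t>0$ is not an atom of $F$, then $h(t,0)=\infty$ if and only if $t\in N$.

\begin{lem}\label{lem:density}
For every canonical $S$ and every Borel set $E\subseteq(0,\infty)$,
\begin{equation}\label{eq:density}
\PP\big(S(\beta)<\tau,\ \tau\in E\big)=\QQ\big[h_E(S,X_S);\,S<\infty\big].
\end{equation}
In particular, $\PP(\beta\in\Gamma,\,t<\tau,\,\tau\in E)=\QQ[h_E(t,X_t);\,\Gamma]$ for $\Gamma\in\cC_t$.
\end{lem}
\begin{proof}
Take $k=1$ in \eqref{eq:bridge} and integrate over $E$ with respect to $F$. For the second claim let $S=t$ on $\Gamma$ and $S=\infty$ elsewhere.
\end{proof}

\begin{rem}[Transfer]\label{rem:transfer}
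For $q<t^*$, the law of $(\beta_s)_{s\leq q}$ on $\{q<\tau\}$ has density $Y_q$ with respect to $\QQ$. Hence $\QQ$-almost sure statements and limits in $\QQ$-probability which involve only the path on $[0,q]$ remain valid for $\beta$ on $\{q<\tau\}$. Letting $q$ run through the rationals, we obtain statements on $[0,\tau)$. We call this argument \textit{transfer}. For a predictable process $V$ constructed under $\QQ$ we always choose an indistinguishable $(\cC_t)$-predictable version. Then $V(\beta)$ is $\FF$-predictable, and on $[0,\tau)$ it does not depend on the version.
\end{rem}

The \textit{energy} of a finite measure $m$ on $(0,\infty)$ is $\iint|r-t|^{-1/2}m(dr)\,m(dt)$. A Borel set has \textit{zero capacity} if it carries no nonzero measure of finite energy. We write $N(m)$ for the set \eqref{eq:N} with $m$ in place of $F$.

\begin{defn}
A finite measure $\rho$ with compact support in $(0,\infty)$ is a \textit{Kato measure} if
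\begin{equation}\label{eq:kato}
\lim_{\delta\downarrow0}\ \sup_{t\geq0}\int_{(t,t+\delta]}\frac{\rho(dr)}{\sqrt{r-t}}=0 .
\end{equation}
\end{defn}
A Kato measure has no atoms, and $\int_{(t,\infty)}(r-t)^{-1/2}\rho(dr)$ is bounded in $t$. It therefore has finite energy.

\begin{lem}\label{lem:exhaust}
Let $m$ be a finite measure on $(0,\infty)$ and $E$ a Borel subset of $(0,\infty)\setminus N(m)$. There are disjoint compact sets $K_j\subseteq E$ such that $m(E\setminus\bigcup_jK_j)=0$ and each $m|_{K_j}$ is a Kato measure.
\end{lem}
\begin{proof} See Appendix \ref{app:A}. \end{proof}

\begin{lem}\label{lem:local}
Let $\rho$ be a Kato measure carried by a compact set $K$. Then $U(t,x):=\int g(r-t,x)\rho(dr)$ is bounded and continuous on $\RR_+\times\RR$. Under $\QQ$ there is a continuous adapted increasing process $L^\rho$ such that
\[
\lim_{\eps\downarrow0}\QQ\Big[\sup_t\Big|\int_{(0,t]}g(\eps,X_r)\,\rho(dr)-L^\rho_t\Big|^2\Big]=0 .
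\]
It satisfies $\QQ[L^\rho_\infty-L^\rho_t\,|\,\cC_t]=U(t,X_t)$, and $dL^\rho$ is carried by $\{t\in K:\,X_t=0\}$.
\end{lem}
\begin{proof} See Appendix \ref{app:B}. \end{proof}

\section{Bayes Estimates at Stopping Times}
\noindent In this section the Bayes estimates of \cite[Theorems 4.1 and 5.1]{BBE} are extended to arbitrary stopping times, including those at which $\beta$ vanishes before default. If $0<h(t,x)<\infty$, we define a probability measure on $(0,\infty)\times C$ by
\[
\Pi_{t,x}[f]:=\frac1{h(t,x)}\int_{(t,\infty)}g(r-t,x)\,\QQ^{r-t}_x[f(r,X)]\,\nu(dr).
\]
For all other $(t,x)$ we put $\Pi_{t,x}:=0$.

\begin{thm}\label{thm:bayes}
Let $T$ be an $\FF$-stopping time and $f\geq0$ a measurable function on $(0,\infty)\times C$. Then, $\PP$-a.s. on $\{T<\tau\}$, we have $0<h(T,\beta_T)<\infty$ and
\[
\EE\big[f(\tau,\beta_{T+\cdot})\,|\,\cF_T\big]=\Pi_{T,\beta_T}[f].
\]
\end{thm}
\begin{proof}
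Let $\Gamma\in\cF_T$. Choose a canonical $S$ such that $T':=S(\beta)$ is a.s. equal to $T$ on $\Gamma$ and to $\infty$ elsewhere. Integrating \eqref{eq:bridge} with respect to $F$ gives, for Borel $k\geq0$ on $\RR_+\times\RR$,
\begin{equation}\label{eq:kh}
\EE\big[k(T',\beta_{T'});\,T'<\tau\big]=\QQ\big[k(S,X_S)\,h(S,X_S);\,S<\infty\big].
\end{equation}
The choice $k=1$ shows that $h(S,X_S)$ is $\QQ$-a.s. finite on $\{S<\infty\}$. The choice $k=\II_{\{h=0\}\cup\{h=\infty\}}$, with $\Gamma=\Omega$, then proves the first claim. Using \eqref{eq:bridge} once more, and then \eqref{eq:kh}, we obtain
\begin{align*}
\EE\big[f(\tau,\beta_{T'+\cdot});\,T'<\tau\big]&=\QQ\big[h(S,X_S)\,\Pi_{S,X_S}[f];\,S<\infty\big]\\
&=\EE\big[\Pi_{T',\beta_{T'}}[f];\,T'<\tau\big].
\end{align*}
Since $\{T'<\tau\}=\Gamma\cap\{T<\tau\}$ a.s., this is the second claim.
\end{proof}

For $t>0$ we have $\{t<\tau\}=\{\beta_t\neq0\}$ a.s. So, by Theorem \ref{thm:bayes}, the conditional expectation given $\cF_t$ of any bounded functional of $\beta$ is a function of $(\beta_s)_{s\leq t}$, for every $t\geq0$. As in \cite[Corollary 6.1]{BBE}, it follows that
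\begin{equation}\label{eq:rc}
\cF_t=\sigma(\beta_s,\,s\leq t)\vee\mathcal N_P .
\end{equation}

We next express the drift of $\beta$ through $h$. All derivatives of $g(s,x)$ are $O((1+|s|)^{-1/2})$, locally uniformly in $x\neq0$, and $\int_{[\delta,\infty)}r^{-1/2}\nu(dr)<\infty$ for $\delta>0$. Hence $h$ is smooth on $\{t>0,\,x\neq0\}$ and satisfies $\partial_th+\frac12\partial_x^2h=0$ there. For $0<t<t^*$ and $x\neq0$ put
\[
\mu(t,x):=\frac{\partial_xh(t,x)}{h(t,x)}=-\frac{x}{h(t,x)}\int_{(t,\infty)}\frac{g(r-t,x)}{r-t}\,\nu(dr),
\]
and let $\mu:=0$ elsewhere. By Theorem \ref{thm:bayes}, for $t>0$,
\[
\mu(t,\beta_t)=-\EE\Big[\frac{\beta_t}{\tau-t}\,\II_{\{t<\tau\}}\,\Big|\,\cF_t\Big].
\]
Thus \cite[Theorem 7.1]{BBE} states, for $z=0$, that
\begin{equation}\label{eq:b}
b_t:=\beta_t-z-\int_0^t\mu(s,\beta_s)\,ds
\end{equation}
is a continuous $\FF$-martingale with $\langle b\rangle_t=t\wedge\tau$.

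The same holds for every $z$. Given $\tau$, the process $\beta_t-z+\int_0^{t\wedge\tau}\beta_s(\tau-s)^{-1}ds$ is a Brownian motion stopped at $\tau$. The expectation $\EE\int_0^{t\wedge\tau}|\beta_s|(\tau-s)^{-1}ds$ is finite for $z=0$ by \cite[Lemma 7.1]{BBE}, and the additional term $z(1-s/\tau)$ in $\beta_s$ increases it by at most $|z|$. Hence the innovation lemma \cite[Proposition 7.2]{BBE} applies: the drift may be replaced by its optional projection.

\section{The Density Process}
\noindent The function $h$ may be infinite on a dense subset of $(0,t^*)\times\{0\}$, so It\^o's formula cannot be applied to $Y$ directly. We show that $Y$ is nevertheless a continuous semimartingale under $\QQ$. We begin with two properties of $N$.

\begin{lem}\label{lem:polar}
$\QQ$-a.s., $X_t\neq0$ for all $t\in N$.
\end{lem}
\begin{proof}
The countably many atoms of $F$ are a.s. not zeros of $X$. At any other zero $t\in N$ we have $Y_t=\infty$. If the optional set $\{Y=\infty\}$ were not evanescent, the section theorem would give a canonical $S$ with $\QQ(S<\infty,\,Y_S=\infty)>0$. This contradicts \eqref{eq:density}.
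\end{proof}

\begin{lem}\label{lem:cap}
The set $N$ has zero capacity, and $F(E\setminus N)=0$ for every Borel set $E$ of zero capacity.
\end{lem}
\begin{proof}
Suppose that $N$ carries a nonzero measure $m$ of finite energy. Then $m(N(m))=0$, so Lemma \ref{lem:exhaust} gives a compact set $K\subseteq N$ such that $\rho:=m|_K$ is a nonzero Kato measure. By Lemma \ref{lem:local}, $\QQ[L^\rho_\infty]=\int g(r,z)\rho(dr)>0$. Hence $X$ has a zero in $K$ with positive probability, contrary to Lemma \ref{lem:polar}.

If $F(E\setminus N)>0$, then by Lemma \ref{lem:exhaust} the set $E$ carries a nonzero Kato measure, and this measure has finite energy.
\end{proof}

Note that $t^*\in N$ if $F(\{t^*\})>0$. By Lemma \ref{lem:exhaust} and inner regularity we can therefore fix disjoint compact sets
\[
K_j\subseteq(0,t^*)\setminus N,\qquad K_j'\subseteq N,\qquad j\geq1,
\]
which together carry $F$ and are such that each $F|_{K_j}$ is a Kato measure. Then each $\rho_j:=\nu|_{K_j}$ is a Kato measure too.

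\begin{prop}\label{prop:Y}
Under $\QQ$ the following statements hold.
\begin{enumerate}
\item[(i)] $Y$ is a continuous supermartingale, and there is a continuous increasing process $A$ with $A_0=0$ such that
\begin{equation}\label{eq:Y}
Y_t=1+\int_0^tY_s\,\mu(s,X_s)\,dX_s-A_t .
\end{equation}
Moreover, $\int_0^t\mu^2(s,X_s)\,ds<\infty$ a.s. for all $t<t^*$.
\item[(ii)] There is a continuous increasing process $L$ such that
\begin{equation}\label{eq:L}
L_t=\lim_{\eps\downarrow0}\int_{(0,t]\setminus N}\frac{g(\eps,X_r)}{g(r+\eps,z)}\,F(dr),
\end{equation}
in the sense that the supremum over $t$ of the absolute difference tends to zero in $L^1(\QQ)$. It satisfies $\QQ[L_\infty-L_t\,|\,\cC_t]=h_{N^c}(t,X_t)$. For $dL$-almost every $t$ we have $X_t=0$ and $0<h(t,0)<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The process $Y$ is the sum of the nonnegative supermartingales $h_K(t,X_t)$, where $K$ runs through the sets $K_j$ and $K'_j$. Each of them is a.s. continuous. For $K_j$ this follows from Lemma \ref{lem:local}. For $K'_j$ it follows from Lemma \ref{lem:polar}, because $h_K$ is continuous outside $K\times\{0\}$. The initial values $F(K)$ sum to one. By the maximal inequality, the suprema over $t$ of the tails of the series tend to zero in probability, and hence a.s. by monotonicity. Thus $Y$ is a continuous supermartingale.

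In the Brownian filtration we can therefore write $Y=1+\int\xi\,dX-A$ with $A$ continuous and increasing. Apply It\^o's formula to $h$ between a rational time $q>0$ and the next zero of $X$. It shows that $\xi_s=\partial_xh(s,X_s)$ for almost every $s$ with $X_s\neq0$, that is, for almost every $s$. This proves \eqref{eq:Y}. The last claim follows since $Y$ is continuous and strictly positive on $[0,t^*)$.

(ii) Put $L:=\sum_jL^{\rho_j}$. As $\QQ[L^{\rho_j}_\infty]=F(K_j)$, the series a.s. converges uniformly. The ratio $g(r,z)/g(r+\eps,z)$ tends to one uniformly on $K_j$. So, by Lemma \ref{lem:local}, the contribution of $K_j$ to the integral in \eqref{eq:L} converges to $L^{\rho_j}$ in the stated sense. The total mass of this contribution has expectation $F(K_j)$ for every $\eps$, which allows us to sum over $j$. The remaining claims follow from Lemma \ref{lem:local} and the inclusion $K_j\subseteq(0,t^*)\setminus N$.
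\end{proof}

\section{Classification of the Default Time}
\noindent We now determine the predictable and the totally inaccessible part of $\tau$. Define
\begin{equation}\label{eq:Lambda}
J_t:=\int_0^t\mu^2(s,\beta_s)\,ds,\qquad \Lambda_t:=\int_{(0,t\wedge\tau)}\frac{dL_s(\beta)}{h(s,0)} .
\end{equation}
By transfer, $J$ is finite on $[0,\tau)$, and $L(\beta)$ is continuous and increasing there. On $\{t<\tau\}$, the variable $L_t(\beta)$ is the limit in probability of the integrals in \eqref{eq:L} with $\beta$ in place of $X$. The measure $d\Lambda$ is carried by the zeros of $\beta$. Both $J$ and $\Lambda$ are constant after $\tau$.

\begin{thm}\label{thm:class}
For every law $F$ the following statements hold.
\begin{enumerate}
\item[(i)] $\{\tau\in N\}=\{J_\tau=\infty\}$ $\PP$-a.s. The stopping time $\tau_N$ is predictable and is announced by the times $n\wedge\inf\{t:\,J_t>n\}$.
\item[(ii)] The process $\Lambda$ is continuous, $\EE[\Lambda_\infty]=1-F(N)$, and
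\[
\widetilde H_t:=\II_{\{\tau\leq t,\ \tau\notin N\}}-\Lambda_t
\]
is an $\FF$-martingale. The stopping time $\tau_{N^c}$ is totally inaccessible.
\end{enumerate}
Consequently, the compensator of $H$ is $\Lambda_t+\II_{\{\tau\leq t,\ \tau\in N\}}$.
\end{thm}
\begin{proof}
(i) Consider the canonical stopping times
\[
R_n:=\inf\Big\{t:\ \int_0^t\mu^2(s,X_s)\,ds>n\Big\}.
\]
By monotone convergence, $\int_0^{R_n}\mu^2(s,X_s)\,ds\leq n$, and $R_n(\beta)<\tau$ on $\{J_\tau=\infty\}$. The function $h_{K_j}$ is bounded and vanishes for $t\geq\max K_j$. Hence \eqref{eq:density} gives
\[
\PP(\tau\in K_j,\ J_\tau=\infty)\leq\|h_{K_j}\|_\infty\,\QQ(R_n<\max K_j).
\]
Since $\max K_j<t^*$, the right-hand side tends to zero as $n\to\infty$, by Proposition \ref{prop:Y}(i). So $J_\tau<\infty$ a.s. on $\{\tau\notin N\}$.

For the converse, fix $n$ and $K=K'_j$. Let $Z$ be the stochastic exponential of $\int_0^{\cdot\wedge R_n}\mu(s,X_s)\,dX_s$. By Novikov's criterion it is a uniformly integrable $\QQ$-martingale. Solving \eqref{eq:Y} gives $Y_t=Z_t\exp(-\int_0^tY_s^{-1}dA_s)$ for $t\leq R_n$, $t<t^*$. As $Y$ vanishes from $t^*$ on, we have $Y\leq Z$ on $[0,R_n]$. Put
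\[
S_k:=\inf\{t:\ \operatorname{dist}(t,K)+|X_t|\leq1/k\}.
\]
By compactness, the events $\{S_k<\infty\}$ decrease to the event that $X$ has a zero in $K$. This event is $\QQ$-null by Lemma \ref{lem:polar}. On $\{\tau\in K,\,J_\tau\leq n\}$ we have $R_n(\beta)=\infty$, and $S_k(\beta)<\tau$ by continuity. Apply \eqref{eq:density} to the time which equals $S_k$ on $\{S_k<R_n\}$ and $\infty$ elsewhere. This yields
\[
\PP(\tau\in K,\ J_\tau\leq n)\leq\QQ[Y_{S_k};\,S_k<R_n]\leq\QQ[Z_\infty;\,S_k<\infty],
\]
and the last term tends to zero as $k\to\infty$. Thus $J_\tau=\infty$ a.s. on $\{\tau\in N\}$.

On $\{\tau\in N\}$ the times $R_n(\beta)$ are smaller than $\tau$, and they increase to $\tau$ because $J$ is finite on $[0,\tau)$. On $\{\tau\notin N\}$ they are infinite for large $n$. Hence $n\wedge R_n(\beta)$ announces $\tau_N$.

(ii) Let $0\leq s<t<r$ and $\Gamma\in\cC_s$. Since $D^r$ is a martingale on $[0,t]$, optional projection gives
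\[
\QQ^r_z\Big[\int_s^t\frac{dL_v}{h(v,0)};\,\Gamma\Big]=\QQ\Big[D^r_t\int_s^t\frac{dL_v}{h(v,0)};\,\Gamma\Big]=\QQ\Big[\int_s^t\frac{D^r_v\,dL_v}{h(v,0)};\,\Gamma\Big].
\]
Let $t\uparrow r$ and integrate over $r>s$ with respect to $F$. For $dL$-almost every $v$ we have $\int D^r_v\,F(dr)=Y_v=h(v,0)\in(0,\infty)$. By Proposition \ref{prop:Y}(ii) and Lemma \ref{lem:density} we get
\begin{align*}
\EE[\Lambda_\infty-\Lambda_s;\,\beta\in\Gamma]&=\QQ[L_\infty-L_s;\,\Gamma]=\QQ[h_{N^c}(s,X_s);\,\Gamma]\\
&=\PP(\beta\in\Gamma,\ s<\tau,\ \tau\notin N).
\end{align*}
The case $s=0$ gives $\EE[\Lambda_\infty]=1-F(N)$. So $\Lambda$ is finite, and hence continuous also at $\tau$. In view of \eqref{eq:rc}, the same identity says that $\widetilde H_s=\EE[\widetilde H_\infty\,|\,\cF_s]$. Finally, a stopping time with a continuous compensator is totally inaccessible.
\end{proof}

\begin{cor}\label{cor:class}
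The default time is predictable if and only if $F(N)=1$, which holds if and only if $F$ is carried by a Borel set of zero capacity. It is totally inaccessible if and only if $F(N)=0$, which holds if and only if $F$ vanishes on all Borel sets of zero capacity.
\end{cor}
\begin{proof}
A predictable time and a totally inaccessible time a.s. do not take the same finite value. Now combine Theorem \ref{thm:class} with Lemma \ref{lem:cap}.
\end{proof}

\section{Strong Markov Property}
\noindent Here we find out how far \cite[Theorem 6.1]{BBE} extends to stopping times. Since $\beta$ is in general not homogeneous, the present time is counted as part of the present state.

\begin{defn}
The process $\beta$ is \textit{Markov at} a finite $\FF$-stopping time $T$ if, for all $s>0$ and all bounded Borel functions $f$,
\[
\EE[f(\beta_{T+s})\,|\,\cF_T]=\EE[f(\beta_{T+s})\,|\,T,\beta_T],\quad\PP\textrm{-a.s.}
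\]
\end{defn}
If this fails for some $T$, then $\beta$ is not strong Markov for any choice of a Borel transition function.

\begin{lem}\label{lem:crit}
The process $\beta$ is Markov at $T$ if and only if $\{T<\tau\}\in\sigma(T,\beta_T)\vee\mathcal N_P$. In that case the measures
\[
m_0(dt):=\PP(T\in dt,\ \beta_T=0,\ T<\tau),\qquad m_1(dt):=\PP(T\in dt,\ T\geq\tau)
\]
are mutually singular.
\end{lem}
\begin{proof}
The condition is sufficient by Theorem \ref{thm:bayes}, since $\beta_{T+\cdot}=0$ on $\{T\geq\tau\}$. The same theorem gives $\PP(\beta_{T+s}\neq0\,|\,\cF_T)=\PP(T+s<\tau\,|\,\cF_T)$. This increases to $\II_{\{T<\tau\}}$ as $s\downarrow0$, so the condition is necessary. Finally, if $\{T<\tau\}=\{(T,\beta_T)\in\Gamma\}$ a.s., then the set $\{t:\,(t,0)\in\Gamma\}$ carries $m_0$ and is null for $m_1$.
\end{proof}

Deterministic times satisfy this criterion, so the lemma contains \cite[Theorem 6.1]{BBE}.

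\begin{thm}\label{thm:markov}
For every law $F$ the following statements hold.
\begin{enumerate}
\item[(i)] The pair $(\beta,H)$ is strong Markov. That is, there is a single Borel kernel which, evaluated at $(T,\beta_T,H_T)$, gives the conditional law of $(\beta,H)_{T+\cdot}$ given $\cF_T$ for every finite stopping time $T$.
\item[(ii)] $\beta$ is Markov at every stopping time $T\leq\tau$ if and only if $F$ is carried by a Borel set of zero capacity.
\item[(iii)] $\beta$ is Markov at every finite stopping time if and only if $\tau$ is a.s. constant.
\end{enumerate}
\end{thm}
\begin{proof}
(i) On $\{H_T=1\}$ the future path is constant and equal to $(0,1)$. On $\{H_T=0\}$, Theorem \ref{thm:bayes} shows that its conditional law is the image of $\Pi_{T,\beta_T}$ under $(r,w)\mapsto(w,\II_{\{r\leq T+\cdot\}})$.

(ii) By Lemma \ref{lem:cap}, the condition on $F$ means that $F(N)=1$. Assume this and let $T\leq\tau$. By Lemma \ref{lem:polar} and transfer, $\beta$ has no zero in $N\cap(0,\tau)$. Thus $\{T=\tau\}=\{T\in N,\,\beta_T=0\}$ a.s., and Lemma \ref{lem:crit} applies.

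Now let $F(N)<1$. Choose $a>0$ such that the restriction $F'$ of $F$ to $(a,\infty)\setminus N$ is nonzero. The variable $\eta:=|W_{a/2}-W_a/2|$ has a strictly positive density $\kappa$ on $\RR_+$ and is independent of $(\tau,(W_s)_{s\geq a})$. By \eqref{eq:beta}, \eqref{eq:L} and \eqref{eq:Lambda}, it is therefore independent of $(\tau,(\Lambda_t-\Lambda_a)_{t\geq a})$. Put
\[
S:=\inf\{t\geq a:\ \Lambda_t-\Lambda_a>\eta\},\qquad T:=S\wedge\tau .
\]
These are $\FF$-stopping times, because $S=\infty$ on $\{\tau\leq a\}$ and $\eta=|\beta_{a/2}-(z+\beta_a)/2|$ on $\{\tau>a\}$. If $S<\infty$, then $S<\tau$ and $S$ lies in the support of $d\Lambda$, so $\beta_S=0$. Integrating out $\eta$ and changing variables, we find
\[
m_0(E)=\PP(S\in E)=\EE\int_{E\cap(a,\infty)}\kappa(\Lambda_t-\Lambda_a)\,d\Lambda_t .
\]
Theorem \ref{thm:class}(ii) gives $\EE\int_{E\cap(a,\infty)}d\Lambda_t=F'(E)$. As $\kappa>0$, the measure $m_0$ is equivalent to $F'$. On the other hand, $m_1$ dominates
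\[
\PP\big(\tau\in dt,\ \tau\in(a,\infty)\setminus N,\ \eta\geq\Lambda_\infty-\Lambda_a\big).
\]
This measure is absolutely continuous with respect to $F'$. It is nonzero because $\eta$ is unbounded and independent of $(\tau,\Lambda_\infty-\Lambda_a)$. So $m_0$ and $m_1$ are not mutually singular, and $\beta$ is not Markov at $T$.

(iii) If $\tau$ is constant, then $\{T<\tau\}\in\sigma(T)\vee\mathcal N_P$ and Lemma \ref{lem:crit} applies. Otherwise choose $a$ with $0<\PP(\tau\leq a)<1$. Let $S:=\inf\{t\geq a:\,X_t=0\}$ and define a finite stopping time by
\[
T:=S(\beta)\ \textrm{ on }\{\tau>a\},\qquad T:=a+|\beta_{\tau/2}|\ \textrm{ on }\{\tau\leq a\}.
\]
By \eqref{eq:kh} we have $m_0(dt)=h(t,0)\,\QQ(S\in dt)$. Under $\QQ$ the time $S$ has a strictly positive density on $(a,\infty)$, and $h(t,0)>0$ on the nonempty interval $(a,t^*)$. Hence $m_0$ is a nonzero absolutely continuous measure on $(a,\infty)$. Given $\tau$, the variable $\beta_{\tau/2}$ is Gaussian and nondegenerate. So $m_1$ dominates a measure with a strictly positive density on $(a,\infty)$. Again $m_0$ and $m_1$ are not mutually singular.
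\end{proof}

\section{The Innovation Process and Martingale Representation}
\noindent This section strengthens \cite[Theorem 7.1]{BBE} by showing that \eqref{eq:b} can be solved for $\beta$. The drift $\mu$ may be unbounded near $x=0$. We therefore truncate it according to the size of $h$ and work under $\QQ$.

\begin{lem}\label{lem:strong}
Let $0<q<t^*$, let $\mu_n:=\mu\,\II_{\{1/n\leq h\leq n\}}$ and put
\[
B^n_t:=X_t-z-\int_0^t\mu_n(s,X_s)\,ds,\quad t\leq q .
\]
There is a Borel function $\Phi_n$ on $C([0,q])$ such that $X_q=\Phi_n(B^n)$ $\QQ$-a.s.
\end{lem}
\begin{proof}
Apply It\^o's formula to $1-e^{-Y}$ and use \eqref{eq:Y}. For a stopping time $S\leq q$ and $t\geq S$ we get
\[
\frac12\int_S^te^{-Y_s}Y_s^2\mu^2(s,X_s)\,ds\leq1+\int_S^te^{-Y_s}Y_s\,\mu(s,X_s)\,dX_s .
\]
By localization and monotone convergence,
\[
\QQ\Big[\int_S^q\mu_n^2(s,X_s)\,ds\,\Big|\,\cC_{S+}\Big]\leq2n^2e^n .
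\]
So $\int\mu_n(s,X_s)\,dX_s$ is a continuous BMO martingale on $[0,q]$. The stochastic exponential of such a martingale is a uniformly integrable martingale \cite[Theorem 2.3]{Kaz}. It defines a probability measure $\QQ'$ equivalent to $\QQ$ under which $B^n$ is a Brownian motion. Under $\QQ'$, the pair $(X,B^n)$ is thus a weak solution on $[0,q]$ of
\begin{equation}\label{eq:sde}
X_t=z+B_t+\int_0^t\mu_n(s,X_s)\,ds,\qquad\int_0^q\mu_n^2(s,X_s)\,ds<\infty\ \textrm{ a.s.}
\end{equation}
By Girsanov's theorem, all weak solutions satisfying the second condition in \eqref{eq:sde} have the same law \cite[Proposition 5.3.10]{KS}.

The Yamada--Watanabe construction \cite[Section 5.3.D]{KS} provides a filtered probability space carrying a Brownian motion $B$ and adapted processes $X'$, $X''$ with two properties. Both $(X',B)$ and $(X'',B)$ have the $\QQ'$-law of $(X,B^n)$, and $X'$, $X''$ are conditionally independent given $B$. In particular, both processes solve \eqref{eq:sde}. Their difference is absolutely continuous, so
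\[
(X'_t-X''_t)^+=\int_0^t\II_{\{X'_s>X''_s\}}\big(\mu_n(s,X'_s)-\mu_n(s,X''_s)\big)\,ds .
\]
Adding $X''$, we see that $X'\vee X''$ satisfies the equation in \eqref{eq:sde}. It also satisfies the integrability condition, since $\mu_n^2(s,X'_s\vee X''_s)\leq\mu_n^2(s,X'_s)+\mu_n^2(s,X''_s)$. Therefore $X'_q\vee X''_q$ has the same law as $X'_q$ and as $X''_q$. This forces $X'_q=X''_q$ a.s. By conditional independence, the law of $X'_q$ given $B$ is a point mass. The claim follows under $\QQ'$, and hence under $\QQ$.
\end{proof}

\begin{thm}\label{thm:innov}
For every law $F$ and every $t\geq0$,
\[
\cF_t=\sigma(b_s,\,s\leq t)\vee\mathcal N_P .
\]
\end{thm}
\begin{proof}
The inclusion $\supseteq$ is clear. Fix $0<q<t^*$ with $F(\{q\})=0$. By Proposition \ref{prop:Y}(i), the process $B_t:=X_t-z-\int_0^t\mu(s,X_s)\,ds$, $t\leq q$, is well defined $\QQ$-a.s. Moreover, $Y$ is continuous and strictly positive on $[0,q]$. So, $\QQ$-a.s., $B=B^n$ for all large $n$. With $\Phi:=\limsup_n\Phi_n$, Lemma \ref{lem:strong} gives $X_q=\Phi(B)$ $\QQ$-a.s.

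By transfer, $\beta_q=\Phi((b_s)_{s\leq q})$ a.s. on $\{q<\tau\}$. Outside this event $\beta_q=0$. Since $F(\{q\})=0$, we also have $\{q<\tau\}=\{\langle b\rangle_q=q\}$ a.s. Thus $\beta_q$ is measurable with respect to $\sigma(b_s,\,s\leq q)\vee\mathcal N_P$. The same holds for $q\geq t^*$, where $\beta_q=0$. Every $t>0$ is an increasing limit of such times $q$, so continuity of $\beta$ and \eqref{eq:rc} complete the proof.
\end{proof}

We now describe the martingales of this filtration.

\begin{thm}\label{thm:repr}
Every $\FF$-martingale $M$ which is bounded in $L^2$ has the form
\[
M_t=M_0+\int_0^t\varphi_s\,db_s+\int_0^t\psi_s\,d\widetilde H_s,
\]
where $\varphi$, $\psi$ are predictable and $\EE\big[\int_0^\tau\varphi_s^2\,ds+\int_0^\infty\psi_s^2\,d\Lambda_s\big]<\infty$.
\end{thm}
\begin{proof}
The martingales $b$ and $\widetilde H$ are orthogonal, and $\langle\widetilde H\rangle=\Lambda$. Hence the representable terminal values form a closed subspace of $L^2$. It suffices to treat $M_t=\EE[G(\beta)\,|\,\cF_t]$ with $G$ Borel and $0\leq G\leq1$. We proceed in three steps.

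\textit{Before default.} Let $V_t$ be the $\QQ$-density on $\cC_t$ of the measure
\[
\Gamma\mapsto\EE[G(\beta);\ \beta\in\Gamma,\ t<\tau].
\]
It exists by Lemma \ref{lem:density}, and $Y_t-V_t$ is the corresponding density for $1-G$. Both $V$ and $Y-V$ are nonnegative $\QQ$-supermartingales with right-continuous expectations, and we take c\`adl\`ag versions. In the Brownian filtration a supermartingale has no positive jumps, since its local martingale part is continuous. As $Y$ is continuous, it follows that $V$ is continuous.

So $\widehat M:=V/Y$ is a continuous $\QQ$-semimartingale on $[0,t^*)$. Write its local martingale part as $\int\widehat\varphi\,dX$, with $\widehat\varphi:=0$ from $t^*$ on. By Lemma \ref{lem:density}, $M_t=\widehat M_t(\beta)$ a.s. on $\{t<\tau\}$. By right-continuity, $M=\widehat M(\beta)$ on $[0,\tau)$. In particular, $M$ is continuous there.

\textit{At default.} Since $\beta$ is stopped at $\tau$, we have $M_t=G(\beta)$ for $t\geq\tau$. Hence $\Delta M_\tau=\psi_\tau$, where $\psi_t:=G(\beta_{\cdot\wedge t})-M_{t-}$ is bounded and predictable. The time $\tau_N$ is predictable. So $\psi_\tau\II_{\{\tau\in N\}}$ is measurable with respect to $\cF_{\tau_N-}$, and, being the jump of $M$ at $\tau_N$, it has conditional mean zero given this $\sigma$-algebra. It therefore vanishes. Thus
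\[
M':=M-M_0-\int\psi\,d\widetilde H
\]
is a continuous martingale, bounded in $L^2$ and constant after $\tau$.

\textit{The continuous part.} Put $\varphi:=\widehat\varphi(\beta)\,\II_{[0,\tau]}$. The processes $M-M'$ and $\beta-b$ are continuous on $[0,\tau)$ and of finite variation. Brackets are limits in probability of sums of products of increments, so transfer gives
\[
\langle M'\rangle_t=\int_0^t\varphi_s^2\,ds,\qquad\langle M',b\rangle_t=\int_0^t\varphi_s\,ds
\]
for $t<\tau$. These identities extend to all $t$ by continuity. Hence $\EE\int_0^\tau\varphi_s^2\,ds<\infty$, and $M'-\int\varphi\,db$ has zero quadratic variation. So $M'=\int\varphi\,db$.
\end{proof}

\begin{cor}\label{cor:qlc}
The filtration $\FF$ is quasi-left-continuous for every $F$. Moreover, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $F$ is carried by a Borel set of zero capacity;
\item[(ii)] $\tau$ is predictable;
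\item[(iii)] $\beta$ is Markov at every stopping time $T\leq\tau$;
\item[(iv)] $\int_0^\tau\mu^2(s,\beta_s)\,ds=\infty$ $\PP$-a.s.;
\item[(v)] every $\FF$-martingale bounded in $L^2$ is a constant plus a stochastic integral with respect to $b$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:repr}, a bounded martingale can jump only at the totally inaccessible time $\tau_{N^c}$. If $T$ is predictable and $\Gamma\in\cF_T$, the martingale $\PP(\Gamma\,|\,\cF_t)$ thus has no jump at $T$. So $\II_\Gamma=\PP(\Gamma\,|\,\cF_{T-})$, which is quasi-left-continuity.

Each of (i)--(iv) is equivalent to $F(N)=1$, by Theorems \ref{thm:class} and \ref{thm:markov} and Corollary \ref{cor:class}. If $F(N)=1$, then $\widetilde H=0$ and (v) follows from Theorem \ref{thm:repr}. If $F(N)<1$, then $\widetilde H$ is a discontinuous martingale bounded in $L^2$, and (v) fails.
\end{proof}

\section{Examples}
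\noindent We conclude by comparing the results with the known cases and by classifying some laws which were not covered before.

\begin{ex}[Arbitrary densities]
Let $F(dr)=f(r)\,dr$ with $f$ merely Borel. Sets of zero capacity are Lebesgue null, so $\tau$ is totally inaccessible. Let $\ell$ be the local time of $X$ at zero. For Borel $k\geq0$ we have
\[
\QQ\Big[\int_t^\infty k(r)\,d\ell_r\,\Big|\,\cC_t\Big]=\int_t^\infty k(r)\,g(r-t,X_t)\,dr .
\]
Thus $L$ and $\int_0^\cdot f(s)g(s,z)^{-1}d\ell_s$ generate the same potential $Y$. They coincide by uniqueness of the Doob--Meyer decomposition. Hence
\[
\Lambda_t=\int_0^{t\wedge\tau}\frac{f(s)}{g(s,z)\,h(s,0)}\,d\ell_s(\beta).
\]
For $z=0$ and continuous $f$ this is the main theorem of \cite{BBE2}. The last passage model of \cite{L26}, with drift $\lambda>0$ and level $z>0$, is the process $z-\beta$ with $f(r)=\lambda g(r,z-\lambda r)$. There $h(s,0)=e^{\lambda z-\lambda^2s/2}$, and the formula reduces to $\Lambda_t=\lambda\,\ell_{t\wedge\tau}(\beta)$.
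\end{ex}

\begin{ex}[Discrete laws]
If $F$ is purely atomic, then $F(N)=1$ and $\tau$ is predictable. This includes laws which charge every positive rational number. Such a law has the same closed support as an exponential law, for which $\tau$ is totally inaccessible. So the closed support cannot determine the type of $\tau$.
\end{ex}

\begin{ex}[Cantor laws]
Let $0<\theta<1/2$ and $\tau=1+(1-\theta)\sum_{k\geq1}\zeta_k\theta^{k-1}$, where the digits $\zeta_k$ are independent and uniform on $\{0,1\}$. Two points whose digits first differ at place $k$ are at a distance between $(1-2\theta)\theta^{k-1}$ and $\theta^{k-1}$.

If $\theta>1/4$, then $\sum_k2^{-k}\theta^{-k/2}<\infty$. So $F$ has finite energy and $F(N)=0$. In particular, the middle-thirds Cantor law gives a totally inaccessible default time, whose compensator is given by \eqref{eq:L} and \eqref{eq:Lambda}.

If $\theta\leq1/4$, then each place $k$ at which $t$ has the digit $0$ contributes at least $2^{-k}\theta^{-(k-1)/2}\geq1/2$ to the integral in \eqref{eq:N}. So $F(N)=1$ and $\tau$ is predictable, in agreement with \cite{BH}.
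\end{ex}

\appendix
\section{Proof of Lemma \ref{lem:exhaust}}\label{app:A}
\noindent No point of $E$ is an atom of $m$. By dominated convergence, the Borel functions
\[
v_\delta(s):=\int_{(s,s+\delta]}\frac{m(dr)}{\sqrt{r-s}}
\]
decrease to zero on $E$ as $\delta\downarrow0$. By Egorov's theorem and inner regularity, any Borel subset of $E$ contains a compact set of at least half its measure on which the convergence is uniform. Applying this repeatedly to what remains of $E$, we obtain disjoint compact sets $K_j$ which exhaust $E$ up to an $m$-null set.

Let $K$ be one of them and let $t\geq0$. If $K\cap[t,t+\delta]$ is nonempty, let $s$ be its smallest point. Since $m(\{s\})=0$,
\[
\int_{K\cap(t,t+\delta]}\frac{m(dr)}{\sqrt{r-t}}\leq\int_{(s,t+\delta]}\frac{m(dr)}{\sqrt{r-s}}\leq\sup_Kv_\delta .
\]
The bound does not depend on $t$ and tends to zero with $\delta$. This proves \eqref{eq:kato} for $m|_K$. \qed

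\section{Proof of Lemma \ref{lem:local}}\label{app:B}
\noindent For $\eps>0$ put
\[
U_\eps(t,x):=\int_{(t,\infty)}g(r-t+\eps,x)\,\rho(dr),\qquad L^\eps_t:=\int_{(0,t]}g(\eps,X_r)\,\rho(dr).
\]
Both are bounded, and both are continuous because $\rho$ has no atoms. The contributions of $(t,t+\delta]$ to $U_\eps$ and to $U$ are at most $\int_{(t,t+\delta]}(r-t)^{-1/2}\rho(dr)$, and $g$ is uniformly continuous on $[\delta,\infty)\times\RR$. By \eqref{eq:kato}, $U_\eps\to U$ uniformly. So $U$ is bounded and continuous.

The Markov property of Brownian motion gives
\begin{equation}\label{eq:approx}
L^\eps_t+U_\eps(t,X_t)=\QQ[L^\eps_\infty\,|\,\cC_t].
\end{equation}
Let $I:=L^\eps-L^{\eps'}$. By \eqref{eq:approx} and optional projection,
\begin{align*}
\QQ[I_\infty^2]&=2\,\QQ\Big[\int_0^\infty(I_\infty-I_t)\,dI_t\Big]=2\,\QQ\Big[\int_0^\infty(U_\eps-U_{\eps'})(t,X_t)\,dI_t\Big]\\
&\leq2\,\|U_\eps-U_{\eps'}\|_\infty\big(U_\eps(0,z)+U_{\eps'}(0,z)\big).
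\end{align*}
This tends to zero as $\eps,\eps'\downarrow0$. Doob's inequality and \eqref{eq:approx} now show that $\QQ[\sup_tI_t^2]\to0$. The limit $L^\rho$ of $L^\eps$ is continuous, adapted and increasing. Passing to the limit in \eqref{eq:approx} gives the stated conditional expectation.

Finally, let $p<q$ be rational and suppose that $X$ has no zero in $K\cap[p,q]$. Then $g(\eps,X_r)\to0$ uniformly on this compact set, so $L^\rho_q=L^\rho_p$ a.s. on this event. Hence $dL^\rho$ is carried by the closed set $\{t\in K:\,X_t=0\}$. \qed

\end{document}
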